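\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defini}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ee}{\mathbf e}
\newcommand{\qq}{\mathbf q}
\DeclareMathOperator{\td}{t.d.}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A nearly optimal form of Shapiro's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming Schanuel's Conjecture, we show that two coprime exponential polynomials whose frequencies lie in a generalized arithmetic progression of rank $n$ and size $M$ have at most $M(\log_2M)^{O(n^5)}$ common zeros, counted with multiplicity. They can have $M-2$.
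\end{abstract}

\section{Introduction}

Let $\mathcal E$ be the ring of entire functions
$$f(z)=\lambda_1e^{\mu_1z}+\dots+\lambda_Ne^{\mu_Nz},\qquad \lambda_j,\mu_j\in\C .$$
We call its elements exponential polynomials, and the $\mu_j$ frequencies. The units are the functions $\lambda e^{\mu z}$ with $\lambda\neq0$, and every other element has infinitely many zeros. Two nonzero elements are \emph{coprime} if their only common divisors are units. The following problem goes back to \cite{shapiro}.

\medskip
\noindent\textbf{Shapiro's Conjecture:} Two coprime elements of $\mathcal E$ have only finitely many common zeros.
\medskip

Van der Poorten and Tijdeman \cite{PT} proved this when one of the two functions is a polynomial in a single exponential. D'Aquino, Macintyre and Terzo \cite{DMT} deduced the general case from the next statement. Results that depend on it are marked (SC).

\medskip
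\noindent\textbf{Schanuel's Conjecture:} If $A\subset\C$ is a finite dimensional $\Q$-space, then $\td\Q(A,e^A)\geq\dim A$.
\medskip

The theorem of \cite{DMT} has since been extended, under the same hypothesis, to polynomial coefficients by D'Aquino and Eterovi\'c \cite{DE}, and in a modified form to polynomial exponents by Yao \cite{Yao}. Yao also shows unconditionally that the number of common zeros of a given coprime pair in a disc grows at most like a power of the logarithm of the radius. Fischler and Rivoal \cite{FR} treat algebraic coefficients and frequencies, where Schanuel's Conjecture excludes every common zero other than $0$. For overdetermined systems of exponential sums, Zilber \cite{Zilber} obtains from Schanuel's Conjecture a finiteness theorem that is uniform in the coefficients.

We ask how many common zeros are needed to force a common factor. Fix $n\geq2$, a vector $b\in\C^n$ and positive integers $\delta_1,\dots,\delta_n$, and put
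$$\mathcal E(b,\delta)=\{F(e^{b_1z},\dots,e^{b_nz}):F\in\C[y_1,\dots,y_n],\ \deg_{y_i}F\leq\delta_i\},$$
$$M=(\delta_1+1)\cdots(\delta_n+1).$$
Thus an element of $\mathcal E(b,\delta)$ is given by $M$ coefficients. Any two exponential polynomials lie in some such space.

\begin{thm}\label{main}
{\rm(a) (SC)} There is an absolute constant $c$ such that all coprime $f,g\in\mathcal E(b,\delta)$ satisfy
$$\sum_{s\in\C}\min(\ord_sf,\ord_sg)\leq M(\log_2M)^{cn^5}.$$
{\rm(b)} If $b_1,\dots,b_n$ are linearly independent over $\Q$, there are coprime $f,g\in\mathcal E(b,\delta)$ with at least $M-2$ distinct common zeros.
\end{thm}

So, for fixed $n$ and up to a power of the logarithm, coprime exponential polynomials have no more common zeros than one can prescribe by linear algebra. For example, the largest number of common zeros of two coprime polynomials of degree $d$ in $e^z$ and $e^{\sqrt2z}$ is $d^{2+o(1)}$. The bound does not depend on $b$ or on the coefficients, and in (a) the $b_i$ may be linearly dependent.

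The proof in \cite{DMT} confines the zeros to a $\Q$-space of finite dimension and then applies the theorem of Evertse, Schlickewei and Schmidt \cite{ESS} on unit equations. That dimension is controlled by the transcendence degree of the coefficients, which may be of order $M$. The bounds of \cite{ESS,AV} are at least exponential both in this dimension and in the number of terms, so we take another route. We first pass to a subvariety of a torus in which the zeros are well distributed. We then use Schanuel's Conjecture to construct derivations of $\C$, and these force most of the remaining zeros into a single arithmetic progression, whatever the coefficients may be.

Section 2 translates the problem into the language of tori and proves (b). Section 3 deals with zeros in an arithmetic progression, without Schanuel's Conjecture. Section 4 collects what we need about derivations. The Main Lemma and the proof of (a) are in Section 5.

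A proof of Schanuel's Conjecture was announced by OpenAI in December 2026; see \cite[Remark 1]{Lawton}. We have not examined it, and we keep the conjecture as a hypothesis. If that proof is correct, Theorem \ref{main} holds unconditionally. We do not know whether the logarithmic factor can be removed, and we do not treat polynomial coefficients. For a pair with $N\geq2$ frequencies in all, the choice $n=N$, $\delta_i=1$ gives the bound $\exp(O(N^5\log N))$; we make no claim of optimality in terms of $N$ alone.

\section{Factorization and group varieties}

Following Ritt \cite{Ritt}, we replace exponentials by variables. Let $\G=\G_m^n$ and $\ee(z)=(e^{b_1z},\dots,e^{b_nz})$. The Zariski closure of $\ee(\C)$ is a subtorus $T_b$ with character group $\sum\Z b_i$. Its Lie algebra $\mathfrak t$ is the smallest subspace of $\C^n$ that is defined over $\Q$ and contains $b$. For $v\in\C^n$ put $\nabla_v=\sum v_iy_i\,\partial/\partial y_i$. Given nonzero $f=F\circ\ee$ and $g=G\circ\ee$ in $\mathcal E(b,\delta)$, let $V\subset\G$ be defined by $F=G=0$.

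\begin{lemma}\label{coprime}
The functions $f,g$ are coprime if and only if $V\cap T_b$ is empty or has codimension at least $2$ in $T_b$. In that case they do not both vanish on a progression $s_0+\Z s$ with $s\neq0$.
\end{lemma}

\begin{proof}
The coordinate ring of $T_b$ is a factorial subring of $\mathcal E$, so a component of codimension one gives a common factor. Conversely, a common factor and its cofactors lie in the coordinate ring of a torus mapping onto $T_b$, and pulling back to that torus preserves codimension. Finally, the $\mu\in\sum\Z b_i$ with $e^{\mu s}=1$ form a group of rank at most one. So the closure of $\ee(s_0+\Z s)$ has codimension at most one in $T_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Here $T_b=\G$. So we can choose $M-2$ points of $\ee(\C)$ such that every subset imposes as many independent conditions as possible on the polynomials of multidegree at most $\delta'$, for each $\delta'\leq\delta$. Let $F,G$ be linearly independent, of multidegree at most $\delta$, and zero at these points.

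Suppose they have a common factor of multidegree $\delta'\neq0$. Then $\delta''=\delta-\delta'$ is nonzero as well. Put $M'=\prod(\delta_i'+1)$ and $M''=\prod(\delta''_i+1)$. The factor vanishes at no more than $M'-1$ of the points, and the two cofactors vanish together at no more than $M''-2$. Hence $M\leq M'+M''-1$. But $M\geq M'+M''-1+\sum_{i\neq j}\delta_i'\delta_j''$, and the last sum is positive. So $F,G$ are coprime, and Lemma \ref{coprime} applies.
\end{proof}

We shall also work in $\A^k\times\G$, with coordinates $a_1,\dots,a_k,y_1,\dots,y_n$. A polynomial has \emph{level} $L$ if its degree is at most $L$ in each $a_j$ and at most $L\delta_i$ in $y_i$. Unless stated otherwise, degrees of varieties refer to the projective embedding given by the monomials of level one. Polynomials of level $L$ are then forms of degree $L$. Moreover $\deg\G\leq n!M$, and $\deg(\A^k\times X)\leq(k+n)^k\deg X$ for irreducible $X\subset\G$.

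\begin{defini}
A finite nonempty family $S$ of points of an irreducible variety $Z$ is \emph{$R$-dense} in $Z$ if every polynomial of level $R$ that vanishes at more than $|S|/R$ members of $S$ vanishes on $Z$.
\end{defini}

\begin{lemma}\label{extremal}
Let $S$ be a finite nonempty subset of an irreducible variety $X\subset\A^k\times\G$, and let $R$ be a positive integer. There is an irreducible $Z\subset X$ such that $S\cap Z$ is $R$-dense in $Z$ and $|S|\leq R^{2\dim X}|S\cap Z|\deg X$.
\end{lemma}

\begin{proof}
Choose $Z$ to maximize $|S\cap Z|/(R^{2\dim Z}\deg Z)$. Comparison with $X$ gives the inequality. A polynomial of level $R$ that does not vanish on $Z$ cuts out components of dimension $\dim Z-1$ and total degree at most $R\deg Z$. By maximality they contain at most $|S\cap Z|/R$ points of $S$.
\end{proof}

The variety $Z$ need not have equations of low level. The next lemma supplies a substitute that does.

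\begin{lemma}\label{closure}
Let $Z\subset\A^k\times\G$ be irreducible and $N=k+n$. Let $\mathcal P_0\subset\dots\subset\mathcal P_{N+1}$ be spaces of regular functions, and let $I_j$ consist of the elements of $\mathcal P_j$ vanishing on $Z$. For some $j\leq N$, the zero set of $I_j$ has a component $Y\supset Z$ on which $I_{j+1}$ vanishes.
\end{lemma}

\begin{proof}
Choose components $Y_j$ of the zero sets of the $I_j$ with $Z\subset Y_{N+1}\subset\dots\subset Y_0$. Two consecutive ones have the same dimension.
\end{proof}

\section{Zeros in an arithmetic progression}

Let $c_1$ be a large absolute integer. Let $Q\geq2$ be the least integer such that
$$R=Q^{c_1n^3}\qquad\text{satisfies}\qquad n!\,R^nM\leq2^Q .$$
These values are fixed for the rest of the paper. We have $Q\geq c_1n^4$. Since $n\leq\log_2M$, we also have $Q\leq(\log_2M)^{c_2}$, where $c_2$ depends only on $c_1$. There are at most $2^Q$ monomials of level $R$ on $\G$, and any minor formed from differences of their exponents is at most $2^Q$ in absolute value. In this section the constants in $O(\cdot)$ are absolute and independent of $c_1$.

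The following statement takes the place of the Skolem--Mahler--Lech Theorem.

\begin{prop}\label{cyclic}
Let $\alpha\in\G(\C)$ and let $S\subset\Z$ be finite, with $0\in S$. Suppose $(\alpha^t)_{t\in S}$ is $R$-dense in an irreducible variety $Z\subset\G$. Then every polynomial of level one vanishing on $Z$ vanishes on the smallest subtorus $T$ containing $Z$.
\end{prop}

As in R\'emond's quantitative Mordell--Lang theorem \cite{Remond}, the proof combines estimates of Bogomolov, Mumford and Vojta type. We prove all three, because we can afford to lose only powers of $Q$.

The conclusion says that the coefficients of the polynomial sum to zero over each class of monomials that agree on $Z$. So, for fixed $S$ and $\delta$ and a fixed bound on the degrees of equations for $Z$, the proposition is a first order statement about algebraically closed fields of characteristic $0$. We may therefore work over $\Qb$.

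We write $h$ for the absolute logarithmic Weil height. Heights of vectors and of polynomials are projective. Sums over the places $v$ of a number field carry the usual weights. The formula $\|u\|=h(\alpha^u)$ extends to a seminorm on $\R^n$. We write $\diam E$ for the diameter of a finite set $E\subset\Z^n$ in this seminorm, and $\diam P$ for the diameter of the support of a polynomial $P$. Then
\begin{equation}\label{row}
h\big((\alpha^{tu})_{u\in E}\big)\leq2n|t|\diam E .
\end{equation}
Indeed, if $u_0,u_1,\dots$ span a simplex of maximal volume in $E$, then each $u-u_0$ is a combination of the $u_i-u_0$ with coefficients in $[-1,1]$.

A \emph{relation} is a Laurent polynomial vanishing on $Z$ but not on $T$. A real interval is \emph{heavy} if it contains more than $|S|/R$ elements of $S$.

The first lemma adapts the extrapolation to $p$-torsion translates of Amoroso and David \cite{AD}; see also \cite{AV}.

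\begin{lemma}\label{small}
Let $E$ be a set of exponents of level $Q+1$ that supports a relation. The length $\ell$ of any heavy interval satisfies $\ell\diam E\geq Q^{-O(n^3)}$.
\end{lemma}

\begin{proof}
Translate $E$ so that $0\in E$, and let $LE$ be the $L$-fold sumset. For a closed set $Y$, let $I_L(Y)$ be the space of Laurent polynomials supported in $LE$ that vanish on $Y$, and let $H(Y,L)$ be its codimension among all those supported in $LE$. Let $\lambda=Q^{Cn^2}$, where $C$ is a large absolute integer. Lemma \ref{closure} gives $L\leq\lambda^n$ and a component $Y\supset Z$ of the zero set of $I_L(Z)$ with $I_{\lambda L}(Y)=I_{\lambda L}(Z)$. Up to monomial factors, all polynomials below have level $R$. We assume $2n\lambda L\,\ell\diam E\leq1$ and derive a contradiction.

Let $k$ be the codimension of $Y$. The space $I_L(Y)$ is spanned by its nonzero elements of minimal support. Let $\Gamma$ be the group generated by differences of two exponents of one such element. The subtorus annihilated by $\Gamma$ stabilizes $Y$, so it lies in $Y$. It is not equal to $Y$, since $Z\subset Y$ and $T\not\subset Y$. Hence there are $k+1$ independent differences, and they have a nonzero maximal minor of size at most $2^Q$. Choose a prime $p$ not dividing this minor, with $Q^{3n}<p\leq Q^{O(n)}$. There are $J=p^{k+1}$ points $\zeta_1,\dots,\zeta_J$ of $p$-torsion that induce distinct characters of $\Gamma$.

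An element of minimal support is determined by its support up to a scalar. So the spaces $I_L(\zeta_iY)$ are distinct. As they have equal dimension, none contains another. Taking products, we find for each $i$ a polynomial supported in $JLE$ that vanishes on $\zeta_jY$ exactly when $j\neq i$. Therefore, for every $N$,
$$H':=H\Big(\bigcup\zeta_iY,\,N'\Big)\geq J\,H(Y,N),\qquad N'=N+JL .$$
We have $(Q+1)J\leq\lambda$ by the choice of $C$. Since $1\leq H(Y,\cdot)\leq2^Q$ in this range, we can choose $N\in\{0,JL,\dots,QJL\}$ with $H(Y,N')\leq2H(Y,N)$.

We now bound $H'$ from above. Consider the matrix with rows $((\zeta_i\alpha^t)^u)_{u\in N'E}$, where $t\in S$ runs through the heavy interval. By density its rank is $H'$. Put $m=2p(Q+1)$. The vectors $\big(\binom u\kappa\alpha^{tu}\big)_u$, for multi-indices $\kappa$ with $|\kappa|<m$, span a space of dimension at most $H''=m^kH(Y,N')$. To see this, choose $k$ of the operators $y_i\,\partial/\partial y_i$ that are generically transversal to $Y$. They preserve supports, and a polynomial whose derivatives of order less than $m$ in these directions vanish on $Y$ vanishes to order $m$ along $Y$.

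Fix an integer $t_0$ in the interval and divide column $u$ by $\alpha^{t_0u}$. By (\ref{row}), the rows now have height at most $1$. At a place $v$ above $p$, expand $\zeta_i^u=\sum_\kappa\binom u\kappa(\zeta_i-1)^\kappa$. This shows that each row lies in a fixed space of dimension at most $H''$, up to a relative error $|p|_v^{m/(p-1)}$. The product formula for a nonzero minor of size $H'$ gives
$$(H'-H'')\frac{m\log p}{p-1}\leq H'(\log H'+1)\leq H'(Q+1).$$
Thus $H'\leq2H''$, and $p^{k+1}\leq4m^k$. This gives $p\leq4(2Q+2)^n$, contrary to the choice of $p$.
\end{proof}

\begin{lemma}\label{gap}
Suppose there is a relation of level one. There is $K=Q^{O(n^3)}$ such that $|t-t'|\leq K\ell$ whenever $t,t'\in S$ lie in heavy intervals of length at most $\ell$.
\end{lemma}

\begin{proof}
For a set $E$ of exponents, let $\rk E$ be the dimension of the span of the corresponding monomials on $Z$. Let $n_L$ be the number of characters of $T$ given by monomials of level $L$. Multiplication by the relation is injective on $\Qb[T]$, so these monomials have rank at most $n_L-n_{L-1}$. For some $L\leq Q+1$ we have $n_L\leq2n_{L-1}$. Taking one exponent for each character, we obtain a set $E$ with $\rk E\leq|E|/2$. Any subset whose rank is less than its size supports a relation, and so has positive diameter by Lemma \ref{small}.

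By Auerbach's lemma there are linear forms $\xi_1,\dots,\xi_n$ with $\max|\xi_i|\leq\|\cdot\|\leq n\max|\xi_i|$. Let $\xi$ be one of them whose range on $E$ is longest, and let $w$ be the length of that range. Put
$$\chi(x)=\rk\{u\in E:\xi(u)\leq x\}+\rk\{u\in E:\xi(u)>x\}-\rk E\geq0 .$$
Suppose $\chi(x)\leq Q^{-3}\rk E$ for some $x$ in the middle third of the range. Then we replace $E$ by the part with the smaller ratio of rank to size, and repeat. Each step multiplies this ratio by at most $1+Q^{-3}$.

Any $n$ consecutive steps multiply $w$ by at most $2/3$. By Cramer's rule, $w$ cannot fall by a factor greater than $n2^Q$ while the affine span of $E$ stays the same. So there are $O(n^2Q)\leq Q^2$ steps, and throughout them the ratio stays below $1$. We end with a set $E$ that supports a relation and has $\chi>Q^{-3}H$ on the middle third, where $H=\rk E$. Put $\rho=\diam E\leq nw$.

Choose bases $B_+,B_-\subset E$ for the span on $Z$ greedily, in decreasing and in increasing order of $\xi$. Let $u^*=\sum_{B_+}u-\sum_{B_-}u$. Then
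$$\|u^*\|\geq\xi(u^*)=\int\chi(x)\,dx\geq\frac{H\rho}{3nQ^3}.$$
The vectors $(y^u)_{u\in E}$ with $y\in Z$ span a space of dimension $H$. Let $\theta$ be the ratio of its Pl\"ucker coordinates at $B_+$ and $B_-$. By density, this space is already spanned by the points coming from any one heavy interval. Hence $\theta\alpha^{-tu^*}$ is a ratio of two maximal minors of a matrix with $H$ rows $(\alpha^{ju})_{u\in E}$, where $|j|\leq\ell$. By (\ref{row}) its height is at most $H(2n\rho\ell+Q)$. The same holds for $t'$, so
$$|t-t'|\,\|u^*\|\leq2H(2n\rho\ell+Q).$$
Lemma \ref{small} gives $1/\rho\leq Q^{O(n^3)}\ell$, and the result follows.
\end{proof}

The third estimate uses the method of Vojta \cite{Vojta} and Faltings \cite{Faltings}. In the following facts and in Lemma \ref{large}, $\deg X$ and $h(X)\geq0$ denote the ordinary degree and the Faltings height of the closure of $X$ in $\mathbb P^q$. We have $h(\mathbb P^q)\leq q^2$, and the Faltings height of a point is at least its Weil height.

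\medskip
\noindent\textbf{Fact 1} (Zhang's inequality \cite{Zhang} and the arithmetic B\'ezout theorem \cite{BGS}). An irreducible $X\subset\mathbb P^q$ has a Zariski dense set of points of height at most $h(X)+1$. If $P$ has degree $D$ and does not vanish on $X$, each component of $X\cap\{P=0\}$ has degree at most $D\deg X$ and height at most $Dh(X)+(h(P)+O(qD))\deg X$.

\medskip
\noindent\textbf{Fact 2} (Siegel's lemma \cite{BV}). Suppose a subspace of $\Qb^N$ is defined over a number field $k$, has dimension at least $N/A$, and is cut out by linear forms over $\Qb$ of height at most $\eta$. Then it contains a nonzero vector of $k^N$ of height at most $A(\eta+\log N)+c(k)$.

\medskip
\noindent\textbf{Fact 3} (the Product Theorem, in the explicit form of \cite{Evertse}). Let $m\geq2$, $e=e_1+\dots+e_m$ with $e_i\geq1$, and $0<\sigma\leq1$. There is $C=(2e/\sigma)^{O(e)}$ with the following property. Let $P\neq0$ be a form over $\Qb$ of multidegree $(d_1,\dots,d_m)$ on $\prod\mathbb P^{e_i}$, with $d_i/d_{i+1}\geq C$. Suppose its derivatives of every order $(\kappa_1,\dots,\kappa_m)$ with $\sum|\kappa_i|/d_i\leq\sigma$ vanish at $(x_1,\dots,x_m)$. Then some $x_i$ lies on a proper irreducible subvariety of $\mathbb P^{e_i}$ of degree at most $C$ and height at most $C(d_1+\dots+d_m+h(P))/d_i$.

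\begin{lemma}\label{large}
There is $\omega\geq2$ with $\log\omega\leq n^{O(n^3)}\log M$ for which the following holds. Call $t\in\Z$ \emph{exceptional} if there is a polynomial $P\neq0$ of level one such that $P(\alpha^t)=0$, no proper subsum of $P$ vanishes at $\alpha^t$, and
$$|t|\diam P\geq\omega(1+h(P)).$$
Then there are no exceptional $t_1,\dots,t_{n^2}$ with $t_{i+1}/t_i\geq\omega$ for all $i$.
\end{lemma}

\begin{proof}
Suppose there are, with polynomials $P_i$. Inverting $\alpha$ if necessary, assume $t_i>0$. Let $U_i\neq0$ be the $\Q$-span of the differences of exponents of $P_i$. Whenever the deletion of at most $n-1$ indices makes $U=\sum U_i$ smaller, delete them. This happens at most $n$ times. We are left with $m$ indices, $n\leq m\leq n^2$, such that any $m-n+1$ of the $U_i$ span $U$.

The lattice $U\cap\Z^n$ has a basis with entries at most $nM$. Use the corresponding monomials as coordinates, and multiply each $P_i$ by a monomial. We may then assume that $\alpha\in\G_m^q$ with $q\leq n$, that $U=\Q^q$, and that $\deg P_i\leq D_0$, where $M\leq D_0\leq M^{O(n)}$ and $D_0$ depends only on $n$ and $M$. Put
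$$\gamma=n^{c_3},\qquad D_{k+1}=D_k^\gamma,\qquad\omega=D_{n^3+2},$$
with $c_3$ a large absolute constant. Put also
$$x_i=\alpha^{t_i},\qquad h_i=t_i\max_jh(\alpha_j),\qquad\mu_i=2D_0h_i/\omega .$$
The hypothesis gives $\mu_i\geq1+h(P_i)$.

For $k\geq1$, consider the irreducible subvarieties of $\{P_i=0\}$ through $x_i$ of degree at most $D_k$ and height at most $D_k\mu_i$. They exist by Fact 1, and their least dimension does not increase with $k$. So there is $k\leq n^3$ such that, for every $i$, this least dimension $e_i$ is the same for $k$ and for $k+1$. Put $D=D_k$, and let $X_i$ attain the minimum for $k$. As $h_i>D\mu_i$, we have $e_i\geq1$.

We write $D^*$ for various quantities $D^{n^{O(1)}}$, with implied constants independent of $c_3$. The constant $c_3$ is chosen last, so that all of them are less than $D^\gamma$. By minimality and Fact 1:
\begin{quote}
$(*)$ a polynomial of degree at most $D^*$ and height at most $D^*\mu_i$ that vanishes at $x_i$ vanishes on $X_i$.
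\end{quote}

Let $X=\prod X_i$, with coordinates $y_{ij}$, and let $e=\sum e_i$. Put $d_i=d\prod_{l\neq i}t_l$, where $d$ is a sufficiently large and divisible integer. The numbers $\mu=d_i\mu_i\geq d_i$ and $\eta=d_ih_i=\omega\mu/(2D_0)$ do not depend on $i$. Put $\Pi=\prod d_i^{e_i}$. For $0<\tau\leq1$, let $\mathcal R(\tau)\subset\Qb[X]$ be spanned by the Laurent monomials with exponents $(u_1,\dots,u_m)\in(\Z^q)^m$ such that, in the maximum norm,
$$|u_i/d_i|\leq1+\tau\quad\text{for all }i,\qquad\Big|\sum u_i/d_i\Big|\leq\tau .$$

\smallskip
\noindent\textbf{Claim 1.} For fixed $\tau$ and large $d$ we have $\Pi/D^*\leq\dim\mathcal R(\tau)\leq D^*\Pi$, with $D^*$ independent of $\tau$.

\smallskip
The upper bound comes from the Hilbert polynomials of the $X_i$. For the lower bound, take $e_i$ monomials algebraically independent on $X_i$, give them $\Q$-independent values, and extend to a valuation of $\Qb(X_i)$. Its residue field is $\Qb$. Restricting it to monomials gives a surjection $\nu_i:\Z^q\to\Z^{e_i}$.

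We can arrange that the kernels of the $\nu_i$ span $\Q^q$. Suppose at most $n-1$ of the $\nu_i$ have been chosen, and their kernels are orthogonal to an integer vector $w\neq0$. Some unused index $i$ has $U_i\not\subset w^\perp$. Then $X_i$ is not stable under the one parameter subgroup with direction $w$, since otherwise a proper subsum of $P_i$ would vanish at $x_i$. So $X_i$ is generically finite over its image in the quotient by that subgroup, and the $e_i$ monomials can be taken with exponents in $w^\perp$. This gives $\ker\nu_i\not\subset w^\perp$. After at most $n$ such steps the kernels span.

It follows that $\nu=(\nu_1,\dots,\nu_m)$ maps the space $\{\sum w_i=0\}\subset(\R^q)^m$ onto $\R^e$. That space is spanned by vectors with entries $0,\pm1$. So the image of $\{\sum w_i=0,\ |w_i|\leq1\}$ has volume at least $e^{-e}$, and after dilating the $i$th block by $d_i$ it contains at least $\Pi/D^*$ lattice points. Each of them is $\nu(u)$ for an integer vector $u$ whose distance from such a point $(d_iw_i)_i$ is bounded independently of $d$. These $u$ give monomials in $\mathcal R(\tau)$. Monomials with distinct values of $\nu$ are linearly independent on $X$, as one sees by taking leading terms in one factor at a time. This proves Claim 1.

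\smallskip
By Claim 1, some $\tau=(2n+1)^{-l}\geq1/D^*$, with $l\geq1$, satisfies
$$\dim\mathcal R((2n+1)\tau)\leq\big(1+\tfrac1{4n}\big)r,\qquad r=\dim\mathcal R(\tau).$$
The $2q$ spaces $y_{1j}^{\pm2n\tau d_1}\mathcal R(\tau)$ lie in $\mathcal R((2n+1)\tau)$, so their intersection has dimension at least $r/2$. Fix a monomial basis of each of these spaces. The condition that $2q$ coefficient vectors represent the same function can be tested at the dense set of points given by Fact 1, and this gives linear equations of height at most $D^*\mu$. The field of definition of $X$ does not depend on $d$. So Fact 2 yields $\Theta\neq0$ in the intersection whose $2q$ representations have joint height at most $D^*\mu$.

For each $i$, choose $e_i$ coordinates that are algebraically independent on $X_i$, and call them \emph{free}. Every other coordinate $y_{ij}$ is tied to them by an irreducible polynomial $W_{ij}$ of degree at most $D$. Fact 1 and Cramer's rule give $h(W_{ij})\leq D^*\mu_i$. By $(*)$, $\partial W_{ij}/\partial y_{ij}$ does not vanish at $x_i$. Hence the functions $z_{ij}=y_{ij}/x_{ij}-1$, for the free coordinates, are local parameters on $X$ at $x=(x_1,\dots,x_m)$.

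\smallskip
\noindent\textbf{Claim 2.} For some $\sigma\geq1/D^*$, the Taylor coefficients $\Theta_\kappa$ of $\Theta$ in these parameters vanish whenever $\sum|\kappa_i|/d_i\leq\sigma$.

\smallskip
For a coordinate that is not free, put $w=y_{ij}/x_{ij}-1$. The equation $W_{ij}=0$ becomes $w=\Psi_{ij}(z_i,w)$, where $\Psi_{ij}$ contains neither of the monomials $1$ and $w$. Let $A_{iv}$ be the maximum of $1$ and the $v$-adic absolute values of the coefficients of the $\Psi_{ij}$, multiplied by a suitable $D^*$ if $v$ is archimedean. Then $\sum_v\log A_{iv}\leq D^*h_i$. For $|z_i|_v<A_{iv}^{-2}$, iteration of $\Psi_{ij}$ converges to the solution $w$, and $|w|_v<A_{iv}^{-1}$. By Cauchy's inequalities, the coefficient of $z_i^{\kappa_i}$ in $(y_i/x_i)^{u_i}$ is at most $A_{iv}^{2|\kappa_i|}$, with an extra factor $2^{q|u_i|}$ if $v$ is archimedean.

The point $\beta=x_i^{d_i}$ does not depend on $i$. Put $B_v=\max_j|\log|\beta_j|_v|$, so that $\sum_vB_v\geq\eta$. The monomials spanning $\mathcal R(\tau)$ have absolute value at most $\exp(n\tau B_v)$ at $x$. So, for each $v$, one of the representations of $\Theta$ uses only monomials of absolute value at most $\exp(-n\tau B_v)$ at $x$. We estimate $|\Theta_\kappa|_v$ with that representation. If $\Theta_\kappa\neq0$, the product formula gives
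$$0\leq D^*\mu-\tau\eta+D^*\sigma\eta .$$
Since $\eta/\mu=\omega/(2D_0)$, this is false for a suitable $\sigma\geq1/D^*$. This proves Claim 2.

\smallskip
It remains to eliminate the coordinates that are not free. Let $\mathcal A(N)\subset\Qb[X]$ be the image of the polynomials of degree at most $Nd_i$ in the $i$th block. Multiplying $\Theta$ by a monomial and a scalar, we may represent it in $\mathcal A(4n)$ by a polynomial of height at most $D^*\mu$ with one coefficient equal to $1$. Take $N=16neD^m$. As $d\to\infty$, the space $\Theta\mathcal A(N-4n)$ fills a proportion $(1-4n/N)^e\geq1-D^{-m}/4$ of the dimension of $\mathcal A(N)$. The polynomials in the free coordinates fill a proportion at least $D^{-m}$. So, for large $d$, the two spaces meet in dimension at least $\frac12D^{-m}\dim\mathcal A(N)$.

Applying Fact 2 as before, we find a polynomial $P\neq0$ in the free coordinates, of degrees at most $Nd_i$ and height at most $D^*\mu$, that is a multiple of $\Theta$ on $X$. It inherits the vanishing in Claim 2. Since $d_i/d_{i+1}\geq\omega$, Fact 3 applies with $\sigma/N$ in place of $\sigma$. So, for some $i$, the free coordinates of $x_i$ lie on a proper subvariety of $\mathbb P^{e_i}$ of degree at most $D^*$ and height at most $D^*\mu/d_i=D^*\mu_i$. By Fact 1 and Cramer's rule, this subvariety lies on a hypersurface whose equation has degree at most $D^*$ and height at most $D^*\mu_i$. By $(*)$, the free coordinates are algebraically dependent on $X_i$, a contradiction.
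\end{proof}

\begin{proof}[Proof of Proposition \ref{cyclic}]
Suppose there is a relation of level one. Let $\ell_0$ be the least length of a heavy interval. Translating $S$ and $Z$, we may assume that $0\in S$ lies in a heavy interval of this length.

Choose a relation $P$ of level one whose monomials are distinct on $T$ and form a minimal dependent set on $Z$. Put $\rho=\diam P$. By Lemma \ref{small}, $\rho\ell_0\geq Q^{-O(n^3)}\geq2^{-Q}$. Given its support, $P$ is determined up to a scalar by its vanishing at the points of that interval. So (\ref{row}) and Cramer's rule give
$$1+h(P)\leq1+M(2n\rho\ell_0+\log M)\leq2^{O(Q)}\rho\ell_0 .$$

Split the support of $P$ into two nonempty parts at distance at least $\rho/M$. The subsum over one part does not vanish on $Z$, so it vanishes at $\alpha^t$ for at most $|S|/R$ elements $t$ of $S$. For any other $t\in S$, decompose $P(\alpha^t)$ into minimal vanishing subsums. One of them meets both parts. Hence $t$ is exceptional as soon as $|t|\geq2^{O(Q)}\omega\ell_0$.

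By Lemma \ref{large}, the exceptional integers of each sign lie in at most $n^2$ intervals $\pm[x,\omega x]$. So all but $|S|/R$ elements of $S$ are covered by $[-\ell_0,\ell_0]$ and $Q^{O(n^3)}$ intervals $\pm[x,2x]$ with $x>0$. The interval $[-\ell_0,\ell_0]$ is a union of four intervals that are not heavy. A subinterval of $\pm[x,2x]$ of length $x/(2K)$ is not heavy either: otherwise $\ell_0\leq x/(2K)$, and Lemma \ref{gap} would give $x\leq x/2$. Altogether $|S|\leq Q^{O(n^3)}|S|/R$, which is false for large $c_1$.
\end{proof}

\section{Derivations associated to exponentials}

We first turn an inequality of Schanuel type into a supply of derivations. This is a variant of Kirby's theorem on extending derivations along strong extensions \cite{Kirby}. It rests on Ax's theorem \cite[Theorem 3]{Ax}, which we recall. Let $\Delta$ be a set of derivations of a field of characteristic $0$, with field of constants $C$. Suppose $\partial y_i/y_i=\partial x_i$ for all $\partial\in\Delta$, and $x_1,\dots,x_m$ are $\Q$-independent modulo $C$. Then $\td_CC(x,y)\geq m+\operatorname{rank}(\partial x_i)$.

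\begin{lemma}\label{derivations}
Let $A$ be a finite dimensional $\Q$-space. Let $x:A\to\C$ and $y:A\to\C^*$ be homomorphisms with $\td\Q(x(A'),y(A'))\geq\dim A'$ for every subspace $A'$. Then for each $\Q$-linear $\lambda:A\to\C$ there is a derivation $\partial$ of $\C$ with
$$\partial y(a)/y(a)=\lambda(a)+\partial x(a)\qquad(a\in A).$$
\end{lemma}

\begin{proof}
Let $\K$ be the algebraic closure of $\Q(x(A),y(A))$, and let $t$ be its transcendence degree. Consider the linear map $\partial\mapsto\partial y/y-\partial x$ from the derivations of $\K$ to $\operatorname{Hom}_\Q(A,\K)$. Let $\Delta$ be its kernel, $C$ the field of constants of $\Delta$, and $A'=x^{-1}(C)$. Then $y(A')\subset C$, so $\td C\geq\dim A'$. An element of $\Delta$ is determined by its values on $x(A)$, so Ax's theorem gives $\td_C\K\geq\dim A/A'+\dim\Delta$. Adding, we get $t-\dim\Delta\geq\dim A$, and the map is onto. Now extend scalars to $\C$, and extend the resulting derivation $\K\to\C$ to all of $\C$.
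\end{proof}

To test whether a derivation is tangent to a variety, we need equations of low level that are generically reduced. We obtain them from multiplier ideals, in the manner of Ein and Lazarsfeld \cite{EL}.

\begin{lemma}\label{reduced}
Let $Y$ be a component of the zero set of some polynomials of level $L$ in $\A^k\times\G$, and let $N=k+n$. Then the polynomials of level $3NL$ vanishing on $Y$ generate the maximal ideal of the local ring of $\A^k\times\G$ along $Y$.
\end{lemma}

\begin{proof}
We may assume $Y$ is a proper subvariety. On $(\mathbb P^1)^N$ let $\mathcal M=\mathcal O(1,\dots,1,\delta_1,\dots,\delta_n)$, let $\mathcal K$ be the canonical bundle, and let $\mathfrak a$ be the ideal sheaf generated by the given sections of $\mathcal M^L$. Let $t\leq N$ be the log canonical threshold of $\mathfrak a$ at the generic point of $Y$. At that point the multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^t)$ is proper and radical, with zero set inside that of $\mathfrak a$. So it is the maximal ideal there.

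Nadel's vanishing theorem \cite[Section 9.4]{Laz} gives $H^i(\mathcal K\otimes\mathcal M^j\otimes\mathcal J)=0$ for $i>0$ and $j>tL$. By Castelnuovo--Mumford regularity, $\mathcal K\otimes\mathcal M^{NL+N+1}\otimes\mathcal J$ is generated by its global sections. These are polynomials of level $3NL$.
\end{proof}

The last lemma belongs to Kolchin's theory of exponential extensions \cite{Kolchin}. We use it in the spirit of Buium's work on the Mordell--Lang problem over function fields \cite{Buium}.

\begin{lemma}\label{rigid}
Let $Z\subset\A^k\times\G$ be irreducible, and let $\mathfrak h\subset\C^n$ be the Lie algebra of its stabilizer in $\G$. Let $\partial$ be a derivation of $\C(Z)$ with $\partial\C\subset\C$ and $\partial a_j=0$ for all $j$. Suppose each $\theta_i=\partial y_i/y_i$ is a $\C$-linear combination of elements killed by $\partial$. Then $u\cdot\theta\in\C$ for all $u\in\Q^n$ orthogonal to $\mathfrak h$.
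\end{lemma}

\begin{proof}
Let $\phi$ be the tuple consisting of those elements and the $a_j$, and put $\K=\C(\phi)$. This field is stable under $\partial$. Let $\sum c_uy^u=0$ be a $\K$-linear relation of minimal support among Laurent monomials in $\C(Z)$. Its derivative must be a multiple of it. So for $u,u'$ in the support,
$$\vartheta:=(u-u')\cdot\theta=\partial c/c,\qquad c=c_{u'}/c_u\in\K^* .$$

We show that $\vartheta\in\C$. The field $C_0=\C\cap\ker\partial$ is algebraically closed. The field $C_0(\phi)$ consists of constants of $\partial$, so it is linearly disjoint from $\C$ over $C_0$. A normal projective model of $C_0(\phi)$ over $C_0$ therefore gives one of $\K$ over $\C$. A polar prime divisor of $\vartheta$ would be a pole of some $\phi_j$, hence defined over $C_0$. Its local ring would be stable under $\partial$ and have a uniformizer killed by $\partial$. But then $\partial c/c$ is regular along it. So $\vartheta$ has no poles, and $\vartheta\in\C$.

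The subtorus annihilated by all these differences $u-u'$ preserves the ideal of relations of $y$ over $\K$. Since $\K$ contains the $a_j$, this subtorus stabilizes $Z$. Hence the span of the differences contains every rational vector orthogonal to $\mathfrak h$.
\end{proof}

\section{The full bound}

From now on $f,g\in\mathcal E(b,\delta)$ are coprime. The constant $c_1$ is now fixed, and constants in $O(\cdot)$ may depend on it.

\medskip
\noindent\textbf{Main Lemma.} (SC) \emph{Let $X\subset\G$ be irreducible, and let $S_0$ be a finite nonempty set of common zeros of $f$ and $g$ with $\ee(S_0)\subset X$. There is a subset $S'\subset S_0$ with
$$|S_0|\leq Q^{O(n^5)}|S'|\deg X$$
such that $(\ee(s))_{s\in S'}$ is $R$-dense in an irreducible variety and $S'$ lies in an arithmetic progression.}

\begin{proof}
We begin by attaching some additive coordinates to each zero. Let $\K_0=\Q(b)$, and let $\K_2$ be the algebraic closure of $\Q(\ee(S_0))$. Let $\K_1\subset\C$ be an algebraically closed field of infinite transcendence degree that is algebraically independent from $\K_2$ over $\Q$. As $\sigma$ runs through the embeddings $\K_0(S_0)\to\K_1$, the vectors $\sigma(b)$ span $\mathfrak t$, because their $\K_1$-span is stable under $\operatorname{Aut}\K_1$ and so is defined over $\Q$. Choose embeddings $\sigma_1,\dots,\sigma_n$ such that the vectors $v_j=\sigma_j(b)$ span $\mathfrak t$.

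Let $A_0$ be the $\Q$-span of the $b_is$ with $s\in S_0$. Choose $\Q$-linear maps $\psi_1,\dots,\psi_{2n+1}:A_0\to\K_1$ whose values on a basis are algebraically independent. On any subspace of dimension $j\leq2n+1$ they have rank $j$ over $\C$. Put $k=n+n(2n+1)$, $N=k+n$ and
$$\qq(s)=\big((\sigma_j(s))_j,\ (\psi_l(b_is))_{l,i},\ \ee(s)\big)\in\A^k\times\G .$$
The map $\qq$ is an injective homomorphism on the group generated by $S_0$. Lemma \ref{extremal}, applied in $\A^k\times X$, gives a set $S\subset S_0$ such that $\qq(S)$ is $2R$-dense in an irreducible variety $Z_*$, and
$$|S_0|\leq N^k(2R)^{2N}|S|\deg X\leq Q^{O(n^5)}|S|\deg X .$$
Let $Z_0$ be the closure of the projection of $Z_*$ to $\G$. By density, $Z_0\subset V$.

Next we use coprimality. Apply Lemma \ref{closure} to $Z_0$ with the levels $(6n)^j$, and then Lemma \ref{reduced}. We obtain $L_1\leq n^{O(n)}$ and an irreducible $Y$ with $Z_0\subset Y\subset V$ having two properties. The ideal of $Y$ is generically generated in level $L_1$, and polynomials of level $2L_1$ vanishing on $Z_0$ vanish on $Y$. By Lemma \ref{coprime}, the nonempty fibre $Y\cap T_b$ of $Y\to\G/T_b$ has dimension at most $\dim\mathfrak t-2$. The same then holds for the general fibre. By generic smoothness, the tangent space at a general point of $Y$ meets $\mathfrak t$ in codimension at least $2$.

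After renumbering the $\sigma_j$, we thus find polynomials $P_1,P_2$ of level $L_1$ vanishing on $Y$ such that
$$\Delta=\det(\nabla_{v_j}P_i)_{i,j=1,2}$$
does not vanish on $Y$, and hence not on $Z_0$. Put
$$S'=\{s\in S:\Delta(\ee(s))\neq0\}.$$
Then $|S'|\geq|S|/2$, and $(\ee(s))_{s\in S'}$ is $R$-dense in $Z_0$. Translations preserve levels and commute with the $\nabla_v$, so we may assume $0\in S'$. We must show that $S'$ spans a $\Q$-space of dimension at most one.

Apply Lemmas \ref{closure} and \ref{reduced} again, this time to $Z_*$ with the levels $L_1(6N)^j$. These levels are $n^{O(n^2)}$, so they are less than $R$. We obtain $L\geq L_1$ and an irreducible $Z\supset Z_*$ such that:
\begin{enumerate}
\item[(i)] the ideal of $Z$ is generically generated in level $3NL$;
\item[(ii)] every polynomial of level $6NL$ vanishing on $\qq(S')$ vanishes on $Z$.
\end{enumerate}
Let $\mathfrak h$ be the Lie algebra of the stabilizer of $Z$ in $\G$. For $v\in\mathfrak h$, the polynomials $\nabla_vP_i$ vanish on $Z$, whereas $\Delta$ does not. So $v_1,v_2$ are independent modulo $\mathfrak h$. Since they lie in $\mathfrak t$, the $\Q$-space
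$$B=\{u\cdot b:u\in\Q^n,\ u\perp\mathfrak h\}$$
has dimension at least $2$.

Let $A$ be the $\Q$-span of the $b_is$ with $s\in S'$, and let $A_1\subset A$ be the $\Q$-span of the $\beta s$ with $\beta\in B$, $s\in S'$. Let $E\supset A$ be the $\K_0$-span of $S'$, and put $r=\dim_{\K_0}E$. Let $\mathcal L\subset\operatorname{Hom}_\Q(A,\C)$ be the $\C$-space of maps $a\mapsto\partial(e^a)/e^a$, where $\partial$ is a derivation of $\C$. As $e^A\subset\K_2$, the derivation can always be taken to vanish on $\K_1$.

For each subspace $A'\subset A$ and each $j$, the independence of $\K_1$ and $\K_2$ and Schanuel's Conjecture give
$$\td\Q(\sigma_j(A'),e^{A'})=\td\Q(A')+\td\Q(e^{A'})\geq\dim A' .$$
By Lemma \ref{derivations}, for each $j$ and each $\lambda\in\operatorname{Hom}_\Q(A,\C)$ there is a derivation $\partial$ of $\C$ with
\begin{equation}\label{der}
\partial(e^a)/e^a=\lambda(a)+\partial\sigma_j(a)\qquad(a\in A).
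\end{equation}
The maps $\partial\circ\sigma_j$ on $A$ form a space of dimension $\td\Q(A)\leq r+n$. Hence
\begin{equation}\label{codim}
\operatorname{codim}\mathcal L\leq r+n .
\end{equation}

Call a function $\phi:S'\to\K_1$ \emph{tame} if $\phi=(W/\Delta)\circ\qq$ for a polynomial $W$ of level $2L_1$. Let $\Phi$ be the $\C$-span of the tame functions. It contains the additive coordinates of $\qq$. For $j=1,2$, let $\mathcal H_j$ be the space of additive maps $\phi:E\to\C$ with $\phi(xs)=\sigma_j(x)\phi(s)$ for all $x\in\K_0$. It has dimension $r$.

\medskip
\noindent\textbf{Claim 1.} The restrictions to $S'$ of the elements of $\mathcal H_1$ and $\mathcal H_2$ lie in $\Phi$.

\smallskip
By symmetry and linearity it is enough to treat $\phi\in\mathcal H_1$ with values in $\K_1$. Apply (\ref{der}) with $\lambda=\phi|_A$ and $j=2$. For $s\in S'$ we get
$$\partial\ee(s)/\ee(s)=\phi(s)\,v_1+(\partial\sigma_2(s))\,v_2+\sigma_2(s)\,\partial v_2 .$$
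Let $P^\partial$ be the result of applying $\partial$ to the coefficients of $P$. Differentiating $P_i(\ee(s))=0$ gives, at the point $\ee(s)$,
$$\phi(s)\nabla_{v_1}P_i+(\partial\sigma_2(s))\nabla_{v_2}P_i=-P_i^\partial-\sigma_2(s)\nabla_{\partial v_2}P_i\qquad(i=1,2).$$
Since $\sigma_2(s)$ is a coordinate of $\qq(s)$, Cramer's rule shows that $\phi$ is tame.

\medskip
\noindent\textbf{Claim 2.} If $\lambda\in\mathcal L$ and the $n$ functions $s\mapsto\lambda(b_is)$ lie in $\Phi$, then $\lambda$ vanishes on $A_1$.

\smallskip
Let $\lambda$ come from a derivation $\partial$ that vanishes on $\K_1$. Write $\lambda(b_is)=\theta_i(\qq(s))$, where $\theta_i=\sum_j\gamma_{ij}W_j/\Delta$, the $\gamma_{ij}$ are complex numbers, and the $W_j/\Delta$ represent tame functions. Extend $\partial$ to a derivation $\tilde\partial$ of $\C[a,y^{\pm1},1/\Delta]$ by setting $\tilde\partial a_j=0$ and $\tilde\partial y_i=\theta_iy_i$. The additive coordinates of $\qq(s)$ lie in $\K_1$. So for every $P$ in this ring, the chain rule gives
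$$(\tilde\partial P)(\qq(s))=\partial\big(P(\qq(s))\big)\qquad(s\in S').$$

If $P$ has level $3NL$ and vanishes on $Z$, then $\Delta\,\tilde\partial P$ has level $3NL+2L_1$ and vanishes on $\qq(S')$. By (ii) it vanishes on $Z$. By (i), $\tilde\partial$ therefore induces a derivation of $\C(Z)$. Likewise $\Delta^3\,\tilde\partial(W_j/\Delta)$ has level $6L_1$, and it vanishes on $\qq(S')$ because tame functions take values in $\K_1$. So $\tilde\partial$ kills each $W_j/\Delta$ in $\C(Z)$.

By Lemma \ref{rigid}, $u\cdot\theta$ is constant on $Z$ for every rational $u\perp\mathfrak h$. Its value at $\qq(s)$ is $\lambda((u\cdot b)s)$, and this is $0$ for $s=0$. The claim follows.

\medskip
\noindent\textbf{Claim 3.} The $\Q$-span of $S'$ has dimension at most $2n$.

\smallskip
Suppose $\phi_1\in\mathcal H_1$, $\phi_2\in\mathcal H_2$ and $(\phi_1+\phi_2)|_A\in\mathcal L$. By Claims 1 and 2, $\phi_1(s)v_1+\phi_2(s)v_2\in\mathfrak h$ for all $s\in S'$. Hence $\phi_1=\phi_2=0$. Now (\ref{codim}) gives $2r\leq r+n$. So $r\leq n$, and $\mathcal L$ has codimension at most $2n$.

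Some nontrivial $\C$-linear combination of $\psi_1,\dots,\psi_{2n+1}$ therefore restricts to an element of $\mathcal L$. By Claim 2 it vanishes on $A_1$. The choice of the $\psi_l$ forces $\dim A_1\leq2n$. Since $B\neq0$, the claim follows.

\medskip
Fix $i$ with $b_i\neq0$. By Claim 3 and the choice of the $\psi_l$, the coordinates $\psi_l(b_is)$ span all the $\Q$-linear functions on $S'$. So Claim 2 applies to every $\lambda\in\mathcal L$. In other words, the numbers $e^{\beta s}$ with $\beta\in B$ and $s\in S'$ are killed by every derivation of $\C$. They are therefore algebraic.

Suppose $s_1,s_2\in S'$ are $\Q$-independent, and take independent $\beta_1,\beta_2\in B$. By Schanuel's Conjecture, a $\Q$-basis of $A_1$ is algebraically independent. The numbers $x_{ij}=\beta_is_j$ are rational linear forms in this basis, and $x_{11}x_{22}=x_{12}x_{21}$. By unique factorization, $x_{11}$ is a rational multiple of $x_{12}$ or of $x_{21}$. This contradiction proves the Main Lemma.
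\end{proof}

\begin{prop}\label{onX}
{\rm(SC)} For each irreducible $X\subset\G$, at most $Q^{O(n^5)}\deg X$ common zeros $s$ of $f$ and $g$ satisfy $\ee(s)\in X$.
\end{prop}

\begin{proof}
Apply the Main Lemma to any finite nonempty set of such zeros. It suffices to show that $|S'|=1$. After a translation we have $0\in S'\subset\Z s_0$ for some $s_0\neq0$. Proposition \ref{cyclic}, with $\alpha=\ee(s_0)$, shows that $F$ and $G$ vanish on a subtorus containing $\ee(S')$. So $f$ and $g$ vanish on $\Z s$ for each $s\in S'$. By Lemma \ref{coprime}, $s=0$.
\end{proof}

The case $X=\G$ bounds the number of distinct common zeros. To include multiplicities we borrow an argument from Philippon's zero estimate \cite{Philippon}. We use B\'ezout's inequality in the following form \cite[Proposition 3.3]{Philippon}. If an ideal $I$ of $\C[\G]$ is generated by polynomials of level one, then
\begin{equation}\label{bezout}
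\sum_X\operatorname{length}(\mathcal O_X/I\mathcal O_X)\,\deg X\leq\deg\G ,
\end{equation}
where $X$ runs through the components of the zero set of $I$, and $\mathcal O_X$ is the local ring of $\G$ along $X$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Write $\nabla=\nabla_b$, so that $(P\circ\ee)'=(\nabla P)\circ\ee$. Let $I_j$ be the ideal generated by the $\nabla^iF$ and $\nabla^iG$ with $0\leq i\leq j$. These generators have level one. Let $V_j$ be the zero set of $I_j$. Fix $m\geq1$ and put $l=\lfloor(m-1)/n\rfloor$, so that $l+1\geq m/n$.

Suppose $f$ and $g$ both vanish to order at least $m$ at $s$. Then $\ee(s)$ lies in $V_0\supset V_l\supset\dots\supset V_{nl}$. Two consecutive sets in this chain have the same local dimension at $\ee(s)$. So for some $j<n$ there is a component $X$ of $V_{jl}$ through $\ee(s)$ that lies in $V_{jl+l}$.

Some polynomial $P$ vanishes on $X$ while $\nabla P$ does not, since otherwise $f$ would vanish to infinite order at $s$. Let $\mathfrak q_i\subset\mathcal O_X$ be the ideal of functions whose $\nabla$-derivatives of orders $0,\dots,i$ vanish on $X$. Then $P^i\in\mathfrak q_{i-1}\setminus\mathfrak q_i$, and $I_{jl}\subset\mathfrak q_l$. Hence $\mathcal O_X/I_{jl}\mathcal O_X$ has length at least $l+1\geq m/n$.

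By (\ref{bezout}), the varieties $X$ arising in this way have total degree at most $n^2\,n!\,M/m$. By Proposition \ref{onX}, there are at most $Q^{O(n^5)}M/m$ common zeros of order at least $m$. There are none for $m\geq M$, since $f$ is a nonzero solution of a linear differential equation with constant coefficients of order at most $M$. Summing over $m$ and using $Q\leq(\log_2M)^{c_2}$, we obtain
$$\sum_{s\in\C}\min(\ord_sf,\ord_sg)\leq Q^{O(n^5)}M\sum_{m<M}\frac1m\leq M(\log_2M)^{O(n^5)}.$$
\end{proof}

\end{document}
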